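\documentclass[11pt,reqno,oneside,a4paper]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amsfonts,amsthm,amssymb,cite}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\bE}{\mathbf{E}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\Bf}{\mathbf{f}}
\newcommand{\Bx}{\mathbf{x}}
\newcommand{\Bd}{\mathbf{d}}
\newcommand{\Bp}{\mathbf{p}}
\newcommand{\Bq}{\mathbf{q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Vcal}{\mathcal{V}}
\newcommand{\Tcal}{\mathcal{T}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\fd}{\mathfrak{d}}
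\newcommand{\p}{\partial}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Generic recovery from one incident direction]{Generic recovery of an embedded obstacle and a smooth surrounding medium for Maxwell's system from one incident direction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the determination of a perfectly conducting obstacle and the dielectric around it from the far fields generated by plane waves with one direction, one polarisation and frequencies in an interval. For a dense $G_\delta$ set of smooth permittivities in a ball, we prove that these data determine the whole admittance map. Consequently they determine a smooth obstacle of any topology, together with the permittivity, among all smooth isotropic scatterers in the ball. No smallness, convexity or non-trapping assumption is made. We also prove that a Lipschitz obstacle without handles is determined in an arbitrary unknown, bounded measurable, anisotropic dielectric, with no admissibility condition. The main tool is a completeness theorem for the total fields, which we obtain from scattering resonances.
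\end{abstract}

\maketitle

\section{Introduction}

This paper deals with the identification of a composite scatterer from its response to electromagnetic waves sent from a single direction. The scatterer is a dielectric that may hide a perfect conductor, and neither is known in advance. The data depend on three variables, as does the permittivity, so the problem is formally determined. We begin with its mathematical formulation.

Choose units in which the background permittivity and the constant permeability equal $1$, and in which the scatterer lies in $\Omega:=\{\Bx\in\RR^3:|\Bx|<1\}$. The frequency then equals the wavenumber $k$. An \emph{obstacle} is an open set $B\Subset\Omega$ with Lipschitz boundary, possibly empty or disconnected, such that $D:=\RR^3\setminus\overline B$ is connected. A \emph{permittivity} is a bounded measurable function $\epsilon$, with real symmetric and uniformly positive definite matrix values, which is the identity outside $\Omega$. We call $(B,\epsilon)$ a \emph{configuration}.

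Fix a direction $\Bd\in\mathbb S^2$ and a polarisation $\Bp\in\RR^3\setminus\{0\}$ with $\Bp\perp\Bd$, and put
\[
\bE^i=\Bp\,e^{ik\Bx\cdot\Bd},\qquad \bH^i=\Bq\,e^{ik\Bx\cdot\Bd},\qquad \Bq:=\Bd\times\Bp .
\]
The total fields solve
\begin{equation}\label{eq:max}
\curl\bE-ik\bH=0,\quad \curl\bH+ik\epsilon\bE=0\quad\mbox{in }D,\qquad \nu\times\bE=0\quad\mbox{on }\p B,
\end{equation}
and $(\bE-\bE^i,\bH-\bH^i)$ obeys the Silver--M\"uller radiation condition. This problem is uniquely solvable for all $k>0$ outside a discrete set (see Section~3), and we disregard the exceptional values, if any. The far-field pattern is defined by
\[
(\bE-\bE^i)(\Bx)=\frac{e^{ik|\Bx|}}{|\Bx|}\bE^\infty(\hat\Bx,k)+\Ocal(|\Bx|^{-2}),\qquad \hat\Bx=\Bx/|\Bx| .
\]
The inverse problem is to find $B$ and $\epsilon|_D$ from $\bE^\infty(\hat\Bx,k)$, given for all $\hat\Bx\in\mathbb S^2$ and all $k$ in an open interval.

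The closest earlier work is that of Deng, Liu and Liu \cite{DLL}, which followed the acoustic study \cite{LL}. There the obstacle is recovered when $\epsilon$ is scalar and constant on $\p B$, and when the two obstacles being compared are admissible, in the sense that the divergence theorem holds in a region between them. The medium is recovered when it is a single constant on a known set. Variable media are well understood if all incident waves are available \cite{CK,KLS}. With one direction, the question is the electromagnetic form of the fixed angle inverse scattering problem. For Schr\"odinger potentials, Stefanov \cite{St} proved generic uniqueness results, and Rakesh and Salo \cite{RS} proved uniqueness from two opposite directions; see also the preprints \cite{Si,HZZZ}. A permittivity, unlike a potential, changes the wave speed. For an unknown speed in the scalar wave equation, there are results near a constant \cite{Ro,MPS}. Oksanen, Rakesh and Salo showed that one plane wave distinguishes a constant speed from every other smooth one \cite{ORS1}, and treated variable speeds with several waves under convexity and no-caustics assumptions \cite{ORS2}. We know of no global uniqueness result from one direction for a dense class of smooth speeds, even in the scalar case.

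Our main result, Theorem~\ref{thm:generic}, is such a result for Maxwell's system. For every obstacle $B$ there is a dense $G_\delta$ set of smooth scalar permittivities $\epsilon$ with the following property: any configuration with the same data as $(B,\epsilon)$ has the same admittance map on $\p\Omega$. If $\p B$ is smooth, it follows that no other smooth isotropic configuration has the same data. The second configuration need not be generic or close to the first. Two further results need no genericity. Theorem~\ref{thm:obstacle} recovers an obstacle without handles for arbitrary permittivities, and so removes both the admissibility condition and the condition on $\epsilon$ from \cite{DLL}. The absence of handles is implicit in the proof given there; see Remark~\ref{rem:torus}. Theorem~\ref{thm:layers} extends the medium result of \cite{DLL} from one homogeneous layer to any number. We do not prove uniqueness for \emph{every} smooth permittivity. A meagre set is left undecided.

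The static limit is enough for Theorem~\ref{thm:obstacle}, but the main result uses the whole complex frequency plane. We show that, generically, the total fields for the one given direction span all solutions inside $\Omega$. First, after a small perturbation of $\epsilon$, every resonant state radiates in the direction $-\Bd$ with a nonzero $\Bp$-component. This is in the spirit of the generic simplicity of resonances \cite{KZ} and of the Hautus test in control theory. Second, if $\epsilon-1$ is radial near $\p\Omega$ and vanishes there to finite order, then a source that excites no resonance does not radiate. The model for this step is Regge's one-dimensional completeness theorem \cite{Re}. An identity of Blagoveshchenskii type transfers the resulting approximations to the second configuration, and the full-data theorem of Kurylev, Lassas and Somersalo \cite{KLS} finishes the proof.

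Section~2 fixes the function spaces and the notion of an outgoing field. Section~3 analyses the forward problem at complex frequencies. The uniqueness theorems are stated and proved in Section~4.

\section{Preliminaries on outgoing fields}

Throughout, the dot product is bilinear, $G_\rho:=D\cap\{|\Bx|<\rho\}$ and $G:=G_1=\Omega\setminus\overline B$. We use the same notation for spaces of scalar and of vector functions.

\subsection{Function spaces}
The spaces $H(\curl;U)$ and $H(\dv;U)$ have their usual meaning, and $H_0(\curl;U)$ is the closure of $C_c^\infty(U)$ in the first of them. Put
\[
X:=\{\bu\in H(\curl;D)\cap H(\dv;D):\ \nu\cdot\bu=0\mbox{ on }\p B\}.
\]
Fields in $X$ are of class $H^1$ away from $\p B$, and $X$ embeds continuously in $H^{1/2}(D)$ by \cite{Co}. Define $P:X\to X'$ by
\[
\langle P\bu,\bw\rangle:=\int_D\epsilon^{-1}\curl\bu\cdot\curl\bw+\dv\bu\,\dv\bw .
\]
Then $P=-\Delta$ outside $\overline\Omega$, and $P+s^2$ is invertible for $s>0$.

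For $k\in\CC\setminus\{0\}$ and a current $\bJ\in L^2(D)$ supported in $\{|\Bx|\le2\}$, consider
\begin{equation}\label{eq:maxJ}
\curl\bE-ik\bH=0,\quad \curl\bH+ik\epsilon\bE=\bJ\quad\mbox{in }D,\qquad \nu\times\bE=0\quad\mbox{on }\p B,
\end{equation}
with $\bE,\bH\in H(\curl;G_\rho)$ for all $\rho$. This is equivalent to $\bE=ik^{-1}\epsilon^{-1}(\curl\bH-\bJ)$ together with
\begin{equation}\label{eq:weak}
\int_D\epsilon^{-1}(\curl\bH-\bJ)\cdot\curl\bw=k^2\int_D\bH\cdot\bw
\end{equation}
for all $\bw\in H(\curl;D)$ of bounded support. By the Helmholtz decomposition of $\bw$, \eqref{eq:weak} holds if and only if $\bH$ is locally in $X$, $\dv\bH=0$, and
\[
(P-k^2)\bH=f_\bJ,\qquad\mbox{where}\quad \langle f_\bJ,\bw\rangle:=\int_D\epsilon^{-1}\bJ\cdot\curl\bw .
\]
The Maxwell operator is self-adjoint. Hence for $\im k>0$ the system \eqref{eq:maxJ} has a unique square integrable solution $(\bE_\bJ(k),\bH_\bJ(k))$, and
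\begin{equation}\label{eq:L2}
\|\bE_\bJ(k)\|_{L^2(D)}+\|\bH_\bJ(k)\|_{L^2(D)}\le C\|\bJ\|_{L^2}/\im k .
\end{equation}

\subsection{Volume potentials and reciprocity}
Let $\Vcal^k$ be convolution with $e^{ik|\Bx|}/(4\pi|\Bx|)$. For $j=0,1,2,3$ fix a real $\chi_j\in C_c^\infty(\{|\Bx|<j+2\})$ equal to $1$ near $\{|\Bx|\le j+1\}$. For any $k\in\CC$, a solution of $(\Delta+k^2)\bu=0$ in $\{|\Bx|>2\}$ is called \emph{outgoing} if
\begin{equation}\label{eq:out}
(1-\chi_1)\bu=\Vcal^k[\Delta,\chi_1]\bu .
\end{equation}
For $k\neq0$ this says that the multipole expansion of each Cartesian component contains only the Hankel functions $h_l^{(1)}(k|\Bx|)$. It is the radiation condition when $k>0$, and square integrability at infinity when $\im k>0$. We set
\[
\ell_k(\bu):=\int\bH^i\cdot[\Delta,\chi_1]\bu .
\]
For outgoing $\bu$ and $k>0$, this equals $4\pi\,\Bq\cdot\bu^\infty(-\Bd)$.

\begin{lem}\label{le:rec}
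Let $k\ne0$. Let $(\bE,\bH)$ solve \eqref{eq:maxJ} with $\bH$ outgoing, and let $(\bE',\bH')$ solve \eqref{eq:max} with $\bH'-c\bH^i$ outgoing for some $c\in\CC$. Then
\[
-ik\int_D\bJ\cdot\bE'=c\,\ell_k(\bH).
\]
\end{lem}

\begin{proof}
Pair the identity $(P-k^2)(\chi_1\bH)=f_\bJ-[\Delta,\chi_1]\bH$ with $\bH'$. The left side gives zero. Since $\epsilon^{-1}\curl\bH'=-ik\bE'$, we obtain
\[
-ik\int_D\bJ\cdot\bE'=c\,\ell_k(\bH)+\int(\bH'-c\bH^i)\cdot[\Delta,\chi_1]\bH .
\]
By Green's formula the last integral is, up to sign, the Wronskian of two outgoing fields over the sphere $|\Bx|=3$. It vanishes term by term in the multipole expansion.
\end{proof}

A \emph{resonant state} at $k\ne0$ is a nonzero solution of \eqref{eq:max} with $\bH$ outgoing, and $k$ is then a \emph{resonance}. If the state satisfies $\ell_k(\bH)=0$, we call both the state and the resonance \emph{hidden}.

\section{Integral representation and complex frequency analysis}

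We first continue the solution to all complex $k$. The proof is the black box argument of Sj\"ostrand and Zworski \cite{SZ,DZ}, applied to $P$.

\begin{lem}\label{le:mero}
There is an entire function $\fd\not\equiv0$ of finite order such that $\bJ\mapsto\fd(k)\bH_\bJ(k)$ extends to an entire family of bounded operators into $H(\curl;G_\rho)$, for every $\rho$. As a family of operators into $L^2(G_5)$ it has finite order. If $k\,\fd(k)\neq0$, the continued fields are the unique outgoing solution of \eqref{eq:maxJ}.
\end{lem}

\begin{proof}
For $s>0$, any solution of \eqref{eq:maxJ} satisfies
\begin{equation}\label{eq:inner}
\chi_3\bH=(P+s^2)^{-1}\big(f_\bJ+(k^2+s^2)\chi_3\bH-[\Delta,\chi_3]\bH\big).
\end{equation}
We have $1=\chi_2\chi_3+(1-\chi_2)(1-\chi_1)$. So for outgoing $\bH$, \eqref{eq:out} and \eqref{eq:inner} give
\begin{equation}\label{eq:fred}
(I-K(k))\bH=\chi_2(P+s^2)^{-1}f_\bJ\quad\mbox{in }L^2(G_5),
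\end{equation}
where
\[
K(k):=\chi_2(P+s^2)^{-1}\big((k^2+s^2)\chi_3-[\Delta,\chi_3]\big)+(1-\chi_2)\Vcal^k[\Delta,\chi_1].
\]
The energy estimate gives $\|K(is)\|=\Ocal(1/s)$. Fix $s$ so that $\|K(is)\|<1/2$.

Write $\langle k\rangle=1+|k|$. The first term of $K(k)$ maps into $H^{1/2}(G_5)$ with norm $\Ocal(\langle k\rangle^2)$. Apart from the factor $1-\chi_2$, the kernel of the second term is holomorphic in $\Bx$ in a fixed complex neighbourhood of $\{3\le|\Bx|\le5\}$, where it is bounded by $Ce^{C|k|}$. Taylor polynomials of degree $n$ on a fixed fine partition of this shell approximate the second term with rank $\Ocal(n^3)$ and error $Ce^{C|k|}2^{-n}$. The singular values therefore satisfy
\[
s_j(K(k))\le C\langle k\rangle^2j^{-1/6}+Ce^{C|k|-cj^{1/3}},\qquad
\prod_j\big(1+s_j(K(k))^7\big)\le e^{C\langle k\rangle^{14}} .
\]
Put $\fd(k):=\det(I-K(k)^7)$, so that $\fd(is)\neq0$. Both $\fd$ and $\fd\,(I-K^7)^{-1}$ are entire and bounded by the above product; see \cite[Appendix B]{DZ}. Since $(I-K)^{-1}=(I+K+\dots+K^6)(I-K^7)^{-1}$, equation \eqref{eq:fred} gives the continuation in $L^2(G_5)$, its growth bound, and uniqueness. The right sides of \eqref{eq:out} and \eqref{eq:inner} then give the continuation in $H(\curl;G_\rho)$. The identities \eqref{eq:weak} and \eqref{eq:out} persist by analyticity.
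\end{proof}

To construct the total fields, put $\bE^\sharp=(1-\chi_0)\bE^i$, $\bH^\sharp=(ik)^{-1}\curl\bE^\sharp$ and $\bJ^\sharp=\curl\bH^\sharp+ik\bE^\sharp$. Then
\[
(\bE(k),\bH(k)):=(\bE^\sharp,\bH^\sharp)-(\bE_{\bJ^\sharp}(k),\bH_{\bJ^\sharp}(k))
\]
is meromorphic in $\CC$ and holomorphic for $\im k>0$. It solves \eqref{eq:max}, and $\bH(k)-\bH^i$ is outgoing. For $k>0$ with $\fd(k)\ne0$ it is the unique solution of the scattering problem. The next lemma describes it at $k=0$.

\begin{lem}\label{le:static}
Let $\bH^0$ be the first nonzero Laurent coefficient of $\bH(k)$ at $k=0$. Then $\bH^0$ is locally in $X$, and $\curl\bH^0=0$, $\dv\bH^0=0$ in $D$. Moreover, there are Lipschitz functions $\eta_\tau:\RR^3\to[0,1]$, each vanishing near $\overline B$, such that as $\tau\to0^+$
\begin{equation}\label{eq:layer}
\eta_\tau\to1\ \mbox{ pointwise in }D,\qquad \int_D|\bH^0\cdot\nabla\eta_\tau|\to0 .
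\end{equation}
\end{lem}

\begin{proof}
Write $\bH(k)-\bH^i=k^{-m}(\bu+\Ocal(k))$, where $m\ge0$ is the order of the pole. The field $\bu$ satisfies \eqref{eq:out} with $k=0$. Hence $\bu=\Ocal(|\Bx|^{-1})$ and $\nabla\bu=\Ocal(|\Bx|^{-2})$. It follows that $\bH^0=\bu$ if $m>0$, and $\bH^0=\Bq+\bu$ if $m=0$. The conditions $\dv\bH^0=0$ and $\nu\cdot\bH^0=0$ are inherited from $\bH(k)$, and \eqref{eq:weak} gives $\int_D\epsilon^{-1}\curl\bu\cdot\curl\bw=0$. Taking $\bw=\chi_0(\Bx/\rho)\overline\bu$ and letting $\rho\to\infty$, we find $\curl\bH^0=0$.

Thus $\bH^0$ is harmonic and belongs to $H^{1/2}(G_2)$. A harmonic function of class $H^{1/2}$ in a bounded Lipschitz domain has a square integrable nontangential maximal function, and it has nontangential limits almost everywhere \cite[Sections 4 and 5]{JK}. By the divergence theorem on translated boundary graphs, the normal component of the limit of $\bH^0$ is its weak normal trace, which is zero on $\p B$.

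In a chart where $D=\{x_3>\varphi(x')\}$, use the function $\beta((x_3-\varphi(x'))/\tau)$, where $\beta(y)=\min(1,(y-1)_+)$. Its contribution to the integral in \eqref{eq:layer} is at most
\[
\frac1\tau\int_\tau^{2\tau}\!\!\int\big|\bH^0(x',\varphi(x')+y)\cdot(-\nabla\varphi(x'),1)\big|\,dx'\,dy ,
\]
which tends to zero by dominated convergence. Glue these functions to $1_D$ with a partition of unity. The terms containing derivatives of the partition are bounded and supported in sets whose measure tends to zero. This proves \eqref{eq:layer}.
\end{proof}

We next remove the hidden resonances by perturbation. We use the unique continuation principle: if $\epsilon$ is scalar and $C^2$, a solution of \eqref{eq:max} that vanishes on a nonempty open set vanishes in $D$ \cite[Theorem 9.3]{CK}. Its proof applies to every complex $k\ne0$.

\begin{lem}\label{le:hidden}
Let $\epsilon\in C^2(\RR^3)$ be a scalar permittivity that is smooth in $\Omega$, and let $Q\Subset G$ be a ball. Let $\mathcal A$ be the Fr\'echet space of real smooth functions supported in $\overline Q$. Every neighbourhood of $0$ in $\mathcal A$ contains a function $a$ such that $(B,\epsilon+a)$ has no hidden resonance.
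\end{lem}

\begin{proof}
\emph{Step 1: hidden states as a kernel.} With $\epsilon+a$ in place of $\epsilon$, the objects $(P+s^2)^{-1}$, $K$ and $\fd$ depend holomorphically on $a$ in a small complex ball of $L^\infty(Q)$. We only consider $a$ in this ball. For $\bH\in L^2(G_5)$, let $\Tcal(k,a)\bH$ have four components:
\begin{itemize}
\item the difference of the two sides of \eqref{eq:out}, in $L^2(G_5)$;
\item the difference of the two sides of \eqref{eq:inner} with $\bJ=0$, in $L^2(D)$;
\item $\dv\bH\in H^{-1}(G_5)$;
\item $\ell_k(\bH)\in\CC$.
\end{itemize}
This is a holomorphic family of bounded operators. For $k\neq0$, the nonzero elements of its kernel, extended by \eqref{eq:out}, are exactly the magnetic fields of the hidden states. As in \eqref{eq:fred}, we have $\|\bH\|\le C\|\Tcal\bH\|+\|K\bH\|$. Since $K$ is compact, $\Tcal$ has closed range, and $\dim\ker\Tcal$ is finite and upper semicontinuous.

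Let $Z\subset\CC\setminus\{0\}$ be compact. By the above, the set of $a\in\mathcal A$ with a hidden resonance in $Z$ is relatively closed. By Baire's theorem it is enough to show that its interior is empty. Suppose that it contains a nonempty open set.

\emph{Step 2: an analytic branch.} Resonances are zeros of $\fd(\cdot,a)$. Shrink the open set and choose a disc containing $Z$ so that no zero lies on its boundary. The number of distinct zeros in the disc is then bounded. Near a point of the open set where this number is largest, the zeros $k_1(a),\dots,k_p(a)$ have constant multiplicities. By the residue formula, each $k_i$ is the restriction of a holomorphic function on a ball of $L^\infty(Q)$.

The finitely many relatively closed sets $\{a:k_i(a)\in Z\mbox{ is hidden}\}$ cover this neighbourhood, so one of them has an interior point. Call its branch $k(a)$. Choose an interior point at which $\dim\ker\Tcal(k(a),a)$ is smallest; the dimension is constant nearby. Absorbing this point into $\epsilon$, we may assume that it is $a=0$.

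Write $\Tcal_a=\Tcal(k(a),a)$ and $k_0=k(0)$. Let $\Pi$ be the orthogonal projection onto $\ker\Tcal_0$, and let $\mathcal L$ be a bounded operator with $\mathcal L\Tcal_0=I-\Pi$. Then
\[
\ker\Tcal_a\subset\big(I+\mathcal L(\Tcal_a-\Tcal_0)\big)^{-1}\ker\Tcal_0 ,
\]
and equality holds near $0$ in $\mathcal A$ because the dimensions agree. Fix $0\neq\bH_0\in\ker\Tcal_0$ and put $\bH_a=(I+\mathcal L(\Tcal_a-\Tcal_0))^{-1}\bH_0$. This defines hidden states $(\bE_a,\bH_a)$. By \eqref{eq:inner}, their restrictions to $Q$ are the values of an $L^2(Q)$-valued holomorphic function on a ball of $L^\infty(Q)$. Let a dot denote the derivative at $t=0$ along $a=tb$, where $b\in\mathcal A$. Then
\begin{equation}\label{eq:dot}
|\dot k|+\|\dot\bE\|_{L^2(Q)}+\|\dot\bH\|_{L^2(Q)}\le C\|b\|_{L^\infty}.
\end{equation}

\emph{Step 3: an oscillating perturbation.} Let $m\ge0$ be the order of the pole at $k_0$ of the total field of $(B,\epsilon)$, and put $\Psi(k)=(k-k_0)^m\bE(k)$. Then $\Psi_0:=\Psi(k_0)$ is the electric field of a nonzero solution of \eqref{eq:max}. When $m=0$, it is nonzero because a plane wave is not outgoing. The state $(\bE_a,\bH_a)$ solves \eqref{eq:maxJ} with $\bJ=-ik(a)a\bE_a$. Since it is hidden, Lemma~\ref{le:rec} gives $\int a\,\bE_a\cdot\Psi(k(a))=0$. For $a=tb$, the coefficient of $t^2$ in this identity is
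\begin{equation}\label{eq:second}
\int b\,\dot\bE\cdot\Psi_0+\dot k\int b\,\bE_0\cdot\p_k\Psi(k_0)=0 .
\end{equation}

Take $b=\chi\cos(\tau\xi\cdot\Bx)$ with real $\chi\in C_c^\infty(Q)$ and $\xi\in\mathbb S^2$, and let $\tau\to\infty$. The second term of \eqref{eq:second} tends to zero by \eqref{eq:dot} and the Riemann--Lebesgue lemma. Differentiating the Maxwell equations gives
\[
\curl\dot\bE=ik_0\dot\bH+i\dot k\bH_0,\qquad \dv(\epsilon\dot\bE+b\bE_0)=0 .
\]
Put $\bY=\dot\bE+\epsilon^{-1}b\,(\xi\cdot\bE_0)\xi$. The fields $\bE_0$ and $\Psi_0$ are smooth near $\overline Q$, and the gradient of the cosine is parallel to $\xi$. Hence $\bY$, $\curl\bY$ and
\[
\dv(\epsilon\bY)=\dv\big(b\,((\xi\cdot\bE_0)\xi-\bE_0)\big)
\]
are bounded in $L^2(Q)$ uniformly in $\tau$. So $\bY$ is bounded in $H^1_{loc}(Q)$, and an integration by parts gives $\int b\,\bY\cdot\Psi_0\to0$. The limit of \eqref{eq:second} is therefore
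\[
\int\chi^2\epsilon^{-1}(\xi\cdot\bE_0)(\xi\cdot\Psi_0)=0 .
\]
Thus $(\xi\cdot\bE_0)(\xi\cdot\Psi_0)=0$ in $Q$ for all $\xi\in\RR^3$. At each point of $Q$, one of the vectors $\bE_0$, $\Psi_0$ must vanish. One of the two fields then vanishes on an open set, which contradicts unique continuation.
\end{proof}

We say that a scalar permittivity $\epsilon\in C^2(\RR^3)$, smooth in $\Omega$, has a \emph{radial edge} if there are $\delta>0$, an integer $n\ge3$ and $r_0\in(0,1)$ such that $\overline B\subset\{|\Bx|<r_0\}$ and
\[
\epsilon(\Bx)=\epsilon_*(|\Bx|)\quad\mbox{for }|\Bx|\ge r_0,\qquad \epsilon_*(r):=1+\delta(1-r)_+^n .
\]
Separation of variables in $|\Bx|\geq r_0$ leads to the equations
\begin{equation}\label{eq:ode}
(\alpha u')'=\alpha\big(L^2r^{-2}-k^2\epsilon_*\big)u,\qquad L^2=l(l+1),\quad l\ge1,\quad \alpha=1\ \mbox{ or }\ \alpha=1/\epsilon_* .
\end{equation}
Let $\hat\jmath_l(z)=zj_l(z)$ and $\hat h_l(z)=zh_l^{(1)}(z)$, and put
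\[
\lambda:=l+|k|,\qquad N^+:=k\,\hat h_l'(k)/\hat h_l(k).
\]
The next lemma shows that, because the edge reflects, the outgoing condition controls a solution with only a polynomial loss along most rays of the lower half-plane.

\begin{lem}\label{le:ode}
For almost every $\theta\in(-\pi,0)$ there are $C,c>0$ with the following property. If $\arg k=\theta$, $|k|\ge C$, $l\geq1$, and $u$ solves \eqref{eq:ode} on $[r_0,1]$, then
\begin{gather}
|u(r)|+\lambda^{-1}|u'(r)|\le C\big(|u(r_0)|e^{-c\lambda(r-r_0)}+|u(1)|e^{-c\lambda(1-r)}\big),\label{eq:decay}\\
|u(1)|\le C\lambda^{n+8}\Big(\frac{|u'(1)-N^+u(1)|}{1+|N^+|}+|u(r_0)|+|u'(r_0)|\Big).\label{eq:trace}
\end{gather}
\end{lem}

\begin{proof}
It suffices to work in a sector $ik=|k|e^{i\gamma}$, $|\gamma|\le\gamma_0<\pi/2$. Constants may depend on $\gamma_0$, and $o(1)$ refers to $|k|\to\infty$, uniformly in $l$. Put $\zeta=(L^2-k^2)^{1/2}$, so that $c\lambda\le\re\zeta\le|\zeta|\le C\lambda$.

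\emph{Step 1: decay.} We have
\[
\re e^{-i\gamma}\!\int\alpha\big(|u'|^2+(L^2r^{-2}-k^2\epsilon_*)|u|^2\big)
=\cos\gamma\int\alpha\big(|u'|^2+(L^2r^{-2}+|k|^2\epsilon_*)|u|^2\big).
\]
Hence \eqref{eq:ode} has a unique solution $\phi\in H^1(0,1)$ with $\phi(0)=0$ and $\phi(1)=1$, and $\phi$ is holomorphic in $k$. Let $v=\phi-(1-\lambda(1-r))_+$ and test the equation with $e^{2c\lambda(1-r)}\overline v$. For small $c$, coercivity absorbs the derivative of the weight, and we obtain
\begin{equation}\label{eq:agmon}
\int_0^1e^{2c\lambda(1-r)}\big(|\phi'|^2+(\lambda^2+L^2r^{-2})|\phi|^2\big)\,dr\le C\lambda .
\end{equation}
The same argument applies to the Dirichlet problem on $[r_0,1]$, with data at either end. The Sobolev inequality on intervals of length $1/\lambda$, together with the equation, then gives \eqref{eq:decay}. It also gives $|\phi|+|\phi'|\le C\lambda$ on $[r_0,1]$.

In the variable $y=\lambda(1-r)$,
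\begin{equation}\label{eq:profile}
\phi(1-y/\lambda)-e^{-\zeta y/\lambda}=o(1)\quad\mbox{in }C^1_{loc}[0,\infty).
\end{equation}
Indeed, along any subsequence on which $\zeta/\lambda\to z$, every limit $v$ of the rescaled functions solves $v''=z^2v$ with $v(0)=1$. It is square integrable by \eqref{eq:agmon}, so $v=e^{-zy}$. The estimates \eqref{eq:agmon} and \eqref{eq:profile} also hold for $\phi_0(r)=\hat\jmath_l(kr)/\hat\jmath_l(k)$, which corresponds to $\delta=0$.

\emph{Step 2: the reflection at the edge.} Put $N=\phi'(1)$, $N^0=\phi_0'(1)=\zeta(1+o(1))$ and $R=N-N^0$. Green's formula gives
\[
R=-k^2\!\int_0^1(\epsilon_*-1)\phi\phi_0\,dr
\qquad\mbox{or}\qquad
R=\int_0^1(\epsilon_*^{-1}-1)\big(\phi'\phi_0'+L^2r^{-2}\phi\phi_0\big)dr ,
\]
for $\alpha=1$ and $\alpha=1/\epsilon_*$ respectively. We insert \eqref{eq:profile} and control the tails by \eqref{eq:agmon}. This yields
\[
R=-\frac{\delta\,n!\,k^2}{(2\zeta)^{n+1}}(1+o(1))
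\qquad\mbox{or}\qquad
R=-\frac{\delta\,n!\,(2L^2-k^2)}{(2\zeta)^{n+1}}(1+o(1)).
\]
In the sector, $|2L^2-k^2|\ge c\lambda^2$. So in both cases, for large $|k|$,
\begin{equation}\label{eq:R}
c\lambda^{-n-1}\le|R|\le C,\qquad |k\,\p_kR|\le C|R| .
\end{equation}
The last bound is Cauchy's estimate in a slightly larger sector.

\emph{Step 3: the choice of rays.} The Wronskian relation gives $N^+-N^0=ik/(\hat\jmath_l(k)\hat h_l(k))$. The meromorphic function $F:=(N^+-N^0)/R$ therefore satisfies
\[
N^+-N=R\,(F-1),\qquad \frac{k\,\p_kF}{F}=1-2N^0-RF-\frac{k\,\p_kR}{R}.
\]
By \eqref{eq:R},
\begin{equation}\label{eq:Fprime}
\p_kF=-2(\zeta/k)(1+o(1))F\quad\mbox{wherever }|F|\le2,\qquad\mbox{and}\quad c\le|\zeta/k|\le C\lambda .
\end{equation}

Fix $l$ and a large integer $j$. Let $S_{lj}$ be the set of $k$ in the sector with $j\le|k|\le j+1$ and $|F-1|<(l+j)^{-6}$. Cover this part of the sector by $\Ocal((l+j)^3)$ discs of radius $c_1/(l+j)$, with $c_1$ small. Suppose that one of the discs meets $S_{lj}$. By \eqref{eq:Fprime} and continuity along segments, $|F-1|\le1/10$ on that disc. Hence $|\p_kF-z_0|\le|z_0|/2$ there, for a constant $z_0$ with $|z_0|\ge c$. It follows that $|F(k)-F(k')|\ge c|k-k'|/2$ on the disc, so its intersection with $S_{lj}$ has diameter $\Ocal((l+j)^{-6})$.

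The arguments of the points of $S_{lj}$ thus form a set of measure $\Ocal((l+j)^{-3})$, which is summable over $l$ and $j$. By the Borel--Cantelli lemma, almost every ray meets only finitely many $S_{lj}$. We also discard the countably many rays that contain a nonzero zero of some $\hat h_l$. On each remaining ray, for large $|k|$ and all $l$, we have $|N^+-N|\ge c\lambda^{-n-7}$. Since $|N|\le C\lambda$, also $1+|N^+|\le C\lambda^{n+8}|N^+-N|$.

Finally, $\alpha(u'\phi-u\phi')$ is constant in $r$, so
\[
|u'(1)-Nu(1)|\le C\lambda\big(|u(r_0)|+|u'(r_0)|\big).
\]
Subtracting $u'(1)-N^+u(1)$ from $u'(1)-Nu(1)$ and dividing by $N^+-N$ gives \eqref{eq:trace}.
\end{proof}

The following lemma is the centre of the argument. It says that a current which is silent in one direction and one polarisation is silent altogether.

\begin{lem}\label{le:silent}
Suppose that $\epsilon$ has a radial edge and that $(B,\epsilon)$ has no hidden resonance. Let $\bg_0,\bg_1\in L^2(G)$, extended by zero, and put $\bJ(k)=\bg_0+k^2\bg_1$. If
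\[
\int_G\bJ(k)\cdot\bE(k)=0\quad\mbox{for all }k\in i\RR_+,
\]
then $\bE_{\bJ(k)}(k)$ and $\bH_{\bJ(k)}(k)$ vanish outside $\Omega$ whenever $\im k>0$.
\end{lem}

\begin{proof}
Denote these fields, and their continuations, by $\tilde\bE(k)$ and $\tilde\bH(k)$. By Lemma~\ref{le:rec} and analyticity, $\ell_k(\tilde\bH(k))\equiv0$. The leading Laurent coefficient at a nonzero pole would thus be a hidden state. Hence $k^M\tilde\bH(k)$ is entire for some integer $M$. Since $\bJ(k)$ is even, the fields
\[
\bE^*(k):=\tilde\bE(k)+\tilde\bE(-k),\qquad \bH^*(k):=\tilde\bH(k)-\tilde\bH(-k)
\]
solve the homogeneous system \eqref{eq:max}. We show that they vanish.

Let $k$ tend to infinity along a ray given by Lemma~\ref{le:ode}. Fix $r_0<r_1<r_2<1$. Let $A$ be the norm of $(\bE^*,\bH^*)$ in $L^2(G_{r_1})$, and let $A'$ be its norm in $L^2(\{r_1<|\Bx|<r_2\})$. Let $\mathbf X_l^m=L^{-1}\hat\Bx\times\nabla_{\mathbb S^2}Y_l^m$ be the vector spherical harmonics. For $r\ge r_0$, the functions
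\[
u(r)=r\int_{\mathbb S^2}\bE^*(r\hat\Bx)\cdot\overline{\mathbf X_l^m}
\qquad\mbox{and}\qquad
u(r)=r\int_{\mathbb S^2}\bH^*(r\hat\Bx)\cdot\overline{\mathbf X_l^m}
\]
solve \eqref{eq:ode}, with $\alpha=1$ and $\alpha=1/\epsilon_*$ respectively. In particular they are $C^1$ across $r=1$. The other coefficients of the fields are bounded multiples of $Lu/k$ and $u'/k$, and there is no component with $l=0$.

We have $\|u\|_{L^2(r_0,r_1)}\le A$, so the equation gives $|u(r_0)|+|u'(r_0)|\le C\lambda^2A$. For $r>1$, $u$ is the sum of a multiple of $\hat h_l(kr)$ and a function $v$ coming from the fields at $-k$. As $\im(-k)>0$, \eqref{eq:L2} gives $\|v\|_{L^2(1,2)}\le C|k|$. Since $v$ solves \eqref{eq:ode} for $r>1$, we get $|v(1)|+|v'(1)|\le C\lambda^3$. Therefore
\[
|u'(1)-N^+u(1)|\le C\lambda^3(1+|N^+|).
\]
Now \eqref{eq:trace} gives $|u(1)|\le C\lambda^{n+11}(1+A)$. By \eqref{eq:decay}, $|u|+|u'|\le Ce^{-c\lambda}(1+A)$ on $[r_1,r_2]$. Summation over $l$, $m$ and the two choices of $\alpha$ yields
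\[
A'\le Ce^{-c|k|}(1+A).
\]

On the other hand, $\dv\re(\bE^*\times\overline{\bH^*})=-\im k\,(\epsilon|\bE^*|^2+|\bH^*|^2)$. Integrate this against a nonnegative cutoff equal to $1$ for $|\Bx|\le r_1$ and to $0$ for $|\Bx|\ge r_2$. There is no flux through $\p B$, so $|\im k|A^2\le CA'^2$. For large $|k|$ the two inequalities give
\begin{equation}\label{eq:small}
A\le Ce^{-c|k|}.
\end{equation}

For $\bw\in L^2(G_{r_1})$ consider the entire function $z(k)=k^M\int_{G_{r_1}}\bH^*(k)\cdot\bw$. By Lemma~\ref{le:mero} it is a quotient of entire functions of finite order, so it has finite order. By \eqref{eq:small} and the oddness of $\bH^*$, it tends to zero along a dense set of rays in $\CC$. The Phragm\'en--Lindel\"of principle, applied in finitely many narrow sectors, shows that $z$ is bounded. Hence $z\equiv0$.

Thus $(\bE^*,\bH^*)$ vanishes in $G_{r_1}$, and by uniqueness for \eqref{eq:ode} it vanishes in $D$. So $\tilde\bH(k)=\tilde\bH(-k)$ is outgoing both for $k$ and for $-k$. The functions $h_l^{(1)}(kr)$ and $h_l^{(1)}(-kr)$ are linearly independent. Therefore $\tilde\bH(k)$, and with it $\tilde\bE(k)$, vanishes for $|\Bx|>1$.
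\end{proof}

\section{Unique recovery results}

Let $(B_j,\epsilon_j)$, $j=1,2$, be two configurations, and let $D_j=\RR^3\setminus\overline{B_j}$. We say that they \emph{have the same data} if there is a nonempty open interval $I\subset\RR_+$ such that
\[
\bE_1^\infty(\hat\Bx,k)=\bE_2^\infty(\hat\Bx,k)\quad\mbox{for all }\hat\Bx\in\mathbb S^2,\ k\in I .
\]
Rellich's lemma \cite{CK} and Lemma~\ref{le:mero} then give the identity of meromorphic functions
\begin{equation}\label{eq:same}
\bE_1(k)=\bE_2(k),\quad \bH_1(k)=\bH_2(k)\qquad\mbox{in }\RR^3\setminus\overline\Omega .
\end{equation}

\subsection{Recovery of the obstacle}
An obstacle has \emph{no handles} if its first Betti number is zero. Equivalently, every curl-free field in its exterior is a gradient.

\begin{thm}\label{thm:obstacle}
Let $(B_1,\epsilon_1)$ and $(B_2,\epsilon_2)$ be any two configurations with the same data. If $B_1$ has no handles, then $B_1=B_2$.
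\end{thm}

\begin{proof}
The fields $\bH_j^0$ of Lemma~\ref{le:static} are analytic and nonzero in the connected sets $D_j$. So they do not vanish identically outside $\Omega$. By \eqref{eq:same} they belong to the same power of $k$, and they agree in the unbounded component $U$ of $D_1\cap D_2$. We extend all fields by zero into the respective obstacles. Then $\dv\bH_1^0=0$ in $\RR^3$.

Let $\eta_{j,\tau}$ be the cutoffs of Lemma~\ref{le:static}. Since $\p U\subset\p B_1\cup\p B_2$, the function $1_U\eta_{1,\tau}\eta_{2,\tau}$ is Lipschitz and vanishes near $\p U$. By \eqref{eq:layer},
\[
\dv\big(1_U\eta_{1,\tau}\eta_{2,\tau}\bH_1^0\big)
=1_U\big(\eta_{2,\tau}\bH_1^0\cdot\nabla\eta_{1,\tau}+\eta_{1,\tau}\bH_2^0\cdot\nabla\eta_{2,\tau}\big)\to0\quad\mbox{in }L^1 .
\]
Hence $1_U\bH_1^0$ is divergence free in $\RR^3$, and so is the compactly supported field $1_{D_1\setminus U}\bH_1^0$. Because $B_1$ has no handles, $\bH_1^0=\nabla u$ in $D_1$, and $u$ extends to $H^1_{loc}(\RR^3)$. Testing with $\overline u$ gives $\int_{D_1\setminus U}|\bH_1^0|^2=0$. By analyticity, the open set $D_1\cap B_2$ is empty. So $D_1\subset D_2$ and $U=D_1$.

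The field $\bE_2(k)-\bE_1(k)$ now belongs to $H_0(\curl;D_2)$ and has bounded support. Its curl is therefore orthogonal to the curl-free field $\bH_2^0$, that is,
\[
\int_{D_2}\big(\bH_2(k)-\bH_1(k)\big)\cdot\overline{\bH_2^0}=0 .
\]
The leading coefficient at $k=0$ gives $\int_{D_2\setminus D_1}|\bH_2^0|^2=0$. So $D_2\cap B_1$ is empty as well, and $B_1=B_2$.
\end{proof}

\begin{rem}\label{rem:torus}
Theorem 4.1 of \cite{DLL} states no topological hypothesis. Its proof, however, inverts the static boundary operator $I/2+\mathcal M_B^0$, which has a kernel when $B$ has handles \cite[Chapter 5]{CK0}. In fact the magnetostatic field does not determine such an obstacle. Let $B$ be a round solid torus with axis $\Bq=(0,0,1)$, and use cylindrical coordinates $(\varrho,\varphi,x_3)$. The magnetostatic problem
\[
\bH=\curl\mathbf A,\quad \curl\bH=0\ \mbox{ in }D,\qquad \nu\times\mathbf A=0\ \mbox{ on }\p B,\qquad \bH\to\Bq\ \mbox{ at infinity}
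\]
is solved by $\mathbf A=\psi(\varrho,x_3)\nabla\varphi$. Here $2\psi/\varrho^2$, regarded as an axisymmetric function on $\RR^4\times\RR$, is harmonic, vanishes on the boundary and tends to $1$. By analytic regularity and Hopf's lemma, $\psi$ extends across $\p B$ with nonzero gradient. For small $\tau\ne0$, the surface $\psi=\tau\cos\varphi$ near $\p B$ bounds a different solid torus $B_\tau$. Let $\chi$ be a cutoff equal to $1$ near $\p B$ and to $0$ near the axis. Then $\mathbf A-\tau\nabla(\chi\sin\varphi)$ vanishes on $\p B_\tau$, so the same $\bH$ solves the problem for $B_\tau$.
\end{rem}

\subsection{Recovery of the surrounding medium}
Let $\Ecal$ be the set of positive scalar functions $\epsilon\in C^\infty(\RR^3)$ that equal $1$ outside $\Omega$, with the $C^\infty$ topology. It is an open subset of an affine Fr\'echet space, hence a Baire space.

Let $(B,\epsilon)$ be any configuration. For $t>0$ and a smooth tangential field $\Bf$ on $\p\Omega$, the Lax--Milgram lemma gives a unique $\bV_{t,\Bf}\in H(\curl;G)$ solving
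\begin{equation}\label{eq:bvp}
\curl\curl\bV+t^2\epsilon\bV=0\ \mbox{ in }G,\qquad \nu\times\bV=0\ \mbox{ on }\p B,\qquad \nu\times\bV=\Bf\ \mbox{ on }\p\Omega .
\end{equation}
The \emph{admittance map} at the frequency $it$ is, up to a constant factor,
\[
\Lambda(t)\Bf:=\nu\times\curl\bV_{t,\Bf}|_{\p\Omega}.
\]
Let $\mathcal S_\epsilon$ be the closed linear span in $L^2(G)\times L^2(G)$ of the pairs $(\bE(k),k^2\bE(k))$, $k\in i\RR_+$. We call $(B,\epsilon)$ \emph{complete} if $(\bV_{t,\Bf},-t^2\bV_{t,\Bf})\in\mathcal S_\epsilon$ for all $t$ and $\Bf$.

\begin{lem}\label{le:complete}
For every obstacle $B$, the set $\Ecal_B:=\{\epsilon\in\Ecal:(B,\epsilon)\mbox{ is complete}\}$ is a dense $G_\delta$ subset of $\Ecal$.
\end{lem}

\begin{proof}
We first show that a configuration with a radial edge and no hidden resonance is complete. Let $(\bg_0,\bg_1)$ annihilate $\mathcal S_\epsilon$, and put $\bJ=\bg_0-t^2\bg_1$. The field $\tilde\bE=\bE_\bJ(it)$ solves $\curl\curl\tilde\bE+t^2\epsilon\tilde\bE=-t\bJ$. By Lemma~\ref{le:silent}, the tangential traces of $\tilde\bE$ and $\curl\tilde\bE$ on $\p\Omega$ vanish. Green's formula gives $\int_G\bJ\cdot\bV_{t,\Bf}=0$, and completeness follows from the Hahn--Banach theorem.

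Now take a dense sequence of pairs $(t_j,\Bf_j)$. Let $\rho_j(\epsilon)$ be the distance from $(\bV_{t_j,\Bf_j},-t_j^2\bV_{t_j,\Bf_j})$ to $\mathcal S_\epsilon$. The configuration is complete exactly when all $\rho_j(\epsilon)$ vanish. By coercivity, $\bV_{t,\Bf}$ and $\bE(k)|_G$, for $k\in i\RR_+$, depend continuously on $\epsilon\in L^\infty$. So $\rho_j$ is an infimum of continuous functions, and it is upper semicontinuous in the $L^\infty$ norm. Thus $\Ecal_B$ is the intersection of the open sets $\{\epsilon\in\Ecal:\rho_j(\epsilon)<1/m\}$. It remains to show that each of these is dense.

Let $\epsilon\in\Ecal$ and $n\ge3$. Since $\epsilon-1$ vanishes to infinite order on $\p\Omega$, we can cut it off near $\p\Omega$ with an arbitrarily small change in $C^{n-1}$. Then add $\delta(1-|\Bx|)_+^n$, cut off near the origin, with $\delta>0$ small. The result has a radial edge. Lemma~\ref{le:hidden}, with $Q\Subset G_{r_0}$, removes its hidden resonances and leaves the edge unchanged. We obtain a permittivity $\epsilon'\in C^{n-1}(\RR^3)$ that is complete and as close to $\epsilon$ in $C^{n-1}$ as we wish. By shrinking the support of $\epsilon'-1$ with a dilation and mollifying, we find elements of $\Ecal$ that converge to $\epsilon'$ in $C^{n-1}$. Since $\rho_j(\epsilon')=0$, they eventually satisfy $\rho_j<1/m$. As $n$ is arbitrary, density follows.
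\end{proof}

We shall use the following theorem of Kurylev, Lassas and Somersalo \cite{KLS}. Consider the time-dependent Maxwell system, with zero initial data, in a bounded smooth domain of $\RR^3$ with smooth positive scalar permittivity and permeability. Let $\Gamma$ be a given nonempty open part of the boundary. The time-domain admittance map sends a smooth tangential electric field supported in $\Gamma$ to the tangential magnetic field on $\Gamma$. If this map is known for all times, it determines the domain and both coefficients.

\begin{thm}\label{thm:generic}
Let $B_1$ be any obstacle, and let $\epsilon_1$ belong to the dense $G_\delta$ subset $\Ecal_{B_1}$ of $\Ecal$. Let $(B_2,\epsilon_2)$ be any configuration with the same data as $(B_1,\epsilon_1)$. Then
\[
\Lambda_1(t)=\Lambda_2(t)\quad\mbox{for all }t>0 .
\]
If in addition $\p B_1$ and $\p B_2$ are smooth and $\epsilon_2\in\Ecal$, then $B_1=B_2$ and $\epsilon_1=\epsilon_2$ in $\RR^3\setminus\overline{B_1}$.
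\end{thm}

\begin{proof}
For $k,k'\in i\RR_+$ the fields $\bE_j(k)$ and $\bE_j(k')$ are real. By Green's formula,
\[
(k^2-k'^2)\int_{\Omega\setminus\overline{B_j}}\epsilon_j\bE_j(k)\cdot\bE_j(k')
\]
depends only on the tangential traces on $\p\Omega$ of these fields and of their curls. By \eqref{eq:same} it is the same for $j=1$ and $j=2$. So the integrals agree for $k\ne k'$, and by continuity also for $k=k'$. Consequently, for all finite sums with $c_\mu\in\CC$ and $k_\mu\in i\RR_+$,
\begin{equation}\label{eq:iso}
\Big\|\epsilon_1^{1/2}\sum_\mu c_\mu\bE_1(k_\mu)\Big\|_{L^2(\Omega\setminus\overline{B_1})}
=\Big\|\epsilon_2^{1/2}\sum_\mu c_\mu\bE_2(k_\mu)\Big\|_{L^2(\Omega\setminus\overline{B_2})}.
\end{equation}

Fix $t$ and $\Bf$, and let $\bV_1$ solve \eqref{eq:bvp} for the first configuration. Consider finite sums
\begin{gather*}
\bV_{j,n}=\sum_\mu c_{n\mu}\bE_j(k_{n\mu}),\\
\mathbf R_{j,n}=\epsilon_j^{-1}\curl\curl\bV_{j,n}+t^2\bV_{j,n}=\sum_\mu c_{n\mu}(k_{n\mu}^2+t^2)\bE_j(k_{n\mu}),
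\end{gather*}
with the same coefficients and frequencies for $j=1,2$. By completeness we can choose them so that $\bV_{1,n}\to\bV_1$ and $\mathbf R_{1,n}\to0$ in $L^2(\Omega\setminus\overline{B_1})$. By \eqref{eq:iso}, $\bV_{2,n}$ converges to a field $\bV_2$, and $\mathbf R_{2,n}\to0$, in $L^2(\Omega\setminus\overline{B_2})$. In particular $\curl\curl\bV_2+t^2\epsilon_2\bV_2=0$.

To identify the boundary values of $\bV_2$ we use the Caccioppoli inequality
\[
\|\chi\curl\bw\|\le C\big(\|\bw\|+\|\curl\curl\bw\|\big).
\]
Here $\chi$ is a smooth cutoff, the norms are $L^2$ norms over its support, and $\nu\times\bw=0$ on any boundary that the support meets. Applied to differences of the $\bV_{2,n}$, it shows that they converge in $H(\curl)$ away from $\p\Omega$. So $\nu\times\bV_2=0$ on $\p B_2$.

In a two-sided neighbourhood of $\p\Omega$, put $\bW_n=\bV_{2,n}-\bV_{1,n}$. Both $\bW_n$ and $\curl\bW_n$ are in $H(\curl)$ there, and they vanish outside $\Omega$ by \eqref{eq:same}. Hence $\bW_n$ and $\curl\curl\bW_n$ converge in $L^2$ of the whole neighbourhood. By the Caccioppoli inequality, $\bW_n$ and $\curl\bW_n$ converge in $H(\curl)$ in a smaller neighbourhood. Their limits vanish outside $\Omega$, so they have zero tangential traces on $\p\Omega$. It follows that $\bV_2\in H(\curl;\Omega\setminus\overline{B_2})$ and
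\[
\nu\times\bV_2=\Bf,\qquad \nu\times\curl\bV_2=\nu\times\curl\bV_1\qquad\mbox{on }\p\Omega .
\]
This says that $\Lambda_2(t)\Bf=\Lambda_1(t)\Bf$.

Suppose now that both configurations are smooth and isotropic. Solve the time-dependent system in the connected domain $\Omega\setminus\overline{B_j}$, with zero initial data and with a smooth tangential electric field on $\p\Omega$ that has compact support in positive times. The tangential electric field on $\p B_j$ is zero. By conservation of energy, the fields and their curls are bounded in $L^2$ uniformly in time. The Laplace transform of the electric field at $t>0$ is a solution $\bV$ of \eqref{eq:bvp}, and that of the magnetic field is $-t^{-1}\curl\bV$. Since $\Lambda_1(t)=\Lambda_2(t)$ for all $t>0$, the time-domain admittance maps on $\Gamma=\p\Omega$ coincide. The theorem of \cite{KLS} gives $B_1=B_2$ and $\epsilon_1=\epsilon_2$ outside the obstacle.
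\end{proof}

The set $\Ecal_{B_1}$ depends on $\Bd$ and $\Bp$, but not on the frequency interval. Theorem~\ref{thm:generic} includes the pure medium problem $B_1=\emptyset$, and it allows obstacles with handles.

For layered media with known interfaces, genericity is not needed. Let
\[
\Omega\Supset\Omega_1\Supset\dots\Supset\Omega_M\Supset\Omega_{M+1}:=B
\]
be Lipschitz open sets such that $\RR^3\setminus\overline{\Omega_1}$ and the layers $S_i=\Omega_i\setminus\overline{\Omega_{i+1}}$ are connected. The proof below uses the mechanism behind the discreteness of transmission eigenvalues \cite{Sy,Ch}.

\begin{thm}\label{thm:layers}
Let $\epsilon_1$ and $\epsilon_2$ be positive scalar constants on each layer, and equal to $1$ outside $\Omega_1$. If $(B,\epsilon_1)$ and $(B,\epsilon_2)$ have the same data, then $\epsilon_1=\epsilon_2$.
\end{thm}

\begin{proof}
Suppose that a solution vanishes on one side of an interface. Across the interface it then solves the constant coefficient system of the other side, so by analyticity it vanishes there too. Unique continuation therefore holds in both directions.

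Assume that $S_i$ is the outermost layer on which the permittivities differ, say $\epsilon_1>\epsilon_2$ on $S_i$. Let $\bE_j=\bE_j(it)$ with $t>0$; these fields are real. By \eqref{eq:same} and unique continuation, $\bW=\bE_1-\bE_2$ vanishes outside $\Omega_i$. It solves
\[
\curl\curl\bW+t^2\epsilon_2\bW=-t^2(\epsilon_1-\epsilon_2)\bE_1 .
\]
Pair this equation with $\bE_1=\bW+\bE_2$ and use the equation for $\bE_2$. We get
\[
-t^2\int_D(\epsilon_1-\epsilon_2)|\bE_1|^2=\int_D|\curl\bW|^2+t^2\epsilon_2|\bW|^2\ge0 .
\]
Hence $\|\bE_1\|_{L^2(S_i)}\le C\|\bE_1\|_{L^2(\Omega_{i+1}\setminus B)}$, with $C$ independent of $t$.

Take a real $\chi\in C_c^\infty(\Omega_i)$ equal to $1$ near $\overline{\Omega_{i+1}}$. Testing the equation for $\bE_1$ with $\chi^2\bE_1$ gives
\[
\int_D|\curl(\chi\bE_1)|^2+t^2\epsilon_1\chi^2|\bE_1|^2=\int_D|\nabla\chi\times\bE_1|^2 .
\]
So $t\|\bE_1\|_{L^2(\Omega_{i+1}\setminus B)}\le C\|\bE_1\|_{L^2(S_i)}$. For large $t$ the two inequalities force $\bE_1=0$ in $S_i$, and hence in $D$. This is impossible, because $\bE_1-\bE^i$ is square integrable and $\bE^i$ is not.
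\end{proof}

Theorems~\ref{thm:obstacle} and \ref{thm:layers} together recover an obstacle without handles and the constants of any number of known layers around it. Theorem~\ref{thm:generic} recovers a smooth obstacle of any topology and a generic smooth medium, given a ball that contains the scatterer. Completeness does fail for some permittivities. For instance, in empty space all the fields $\bE(k)$ are parallel to $\Bp$. Uniqueness for every $\epsilon\in\Ecal$ therefore needs a further idea, and we leave it open.

\end{document}
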